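\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ii}{{\rm i}}
\newcommand{\id}{{\rm id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Kashaev group from factorial quantum groups]{Representations of the Kashaev group from factorial quantum groups and the quantum pseudo-K\"ahler plane}
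\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~K.~Kim proposed a representation of the Kashaev group built from a representation of the quantum pseudo-K\"ahler plane on $L^2(\R^2)$, with a view to 3d gravity for positive cosmological constant. We show that its flip operator violates the pentagon identity for every $\hbar>0$, and that changing the decomposition of the tensor square cannot repair this. We then prove the intended theorem in much greater generality. Every locally compact quantum group whose von Neumann algebra is a type I factor yields canonical unitary operators $\bT$ and $\bA$ satisfying Kashaev's relations. The projective factor is $\pm\nu^{\ii/24}$, where $\nu$ is the scaling constant, and $\bT$ determines $\bA$ up to a constant and a translation of the quantum group. The theorem applies to the quantum pseudo-K\"ahler plane once $\R^2$ is replaced by a lattice, and gives an explicit genuine representation. It also applies for zero and negative cosmological constant.
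\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kashaev's quantization of Teichm\"uller spaces \cite{K98} \cite{K00} rests on a Hilbert space $M$ and two unitary operators, $\bT$ on $M\ot M$ and $\bA$ on $M$, such that
\begin{equation}\label{eq:K}
\begin{array}{ll}
\bT_{23}\bT_{12}=\bT_{12}\bT_{13}\bT_{23}, & \quad \bA^3=\id,\\[1mm]
\bA_1\bT_{12}\bA_2=\bA_2\bT_{21}\bA_1, & \quad \bT_{12}\bA_1\bT_{21}=\zeta\,\bA_1\bA_2\bP_{(12)}.
\end{array}
\end{equation}
Subscripts indicate tensor factors, $\bP_{(12)}$ exchanges two factors, and $|\zeta|=1$. With $\zeta=1$, these are the nontrivial defining relations of the \emph{Kashaev group} of changes of dotted ideal triangulations. Any solution gives unitary projective representations of the mapping class groups of punctured surfaces.

Frenkel and Kim \cite{FK12} derived Kashaev's solution from the quantum plane Hopf algebra. There $M$ is the multiplicity space in a decomposition $\bF:\sH\ot\sH\to M\ot\sH$, the operator $\bT$ expresses associativity, and $\bA$ comes from duality. Kim \cite{Kim23} applied this scheme to a representation on $\sH=L^2(\R^2)$ of the modular double of the \emph{quantum pseudo-K\"ahler plane} $\mathcal{C}_q$. The role of the quantum dilogarithm is played by a function $\Psi^\hbar$, introduced by Kim and Scarinci \cite{KS} to quantize 3d gravity with cosmological constant $\Lambda>0$. The main theorem of \cite{Kim23} asserts eq.\eqref{eq:K} up to constants. Its operator $\bA$ is obtained by a formal computation and has to be twisted to become unitary, and the uniqueness of $\bF$ depends on an irreducibility conjecture. That the untwisted pair satisfies the relations without constants is left as an expectation.

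Our first result is that these gaps cannot be closed on $L^2(\R^2)$.

\begin{theorem}[the obstruction; see Prop.\ref{prop:nopent} and Thm.\ref{thm:nogo}]\label{thm:intro1}
For every $\hbar>0$, the function $\Psi^\hbar$ and the operator $\bT$ of \cite{Kim23} violate their pentagon identities, even up to multiplicative constants. More generally, no weak decomposition map $\bF:\sH\ot\sH\to M\ot\sH$, in the sense of Def.\ref{def:weak}, admits an associativity operator $\bT$.
\end{theorem}

Thus \cite[Prop.7.4, Thm.13.2]{Kim23}, and the pentagon identity for $\Lambda>0$ quoted there from \cite{KS}, are incorrect as stated. The argument does not affect the cases $\Lambda\le0$ of \cite{KS}.

What makes the scheme work is the existence of invariant integrals. We call a locally compact quantum group \emph{factorial} if its von Neumann algebra is the algebra $\cB(H)$ of all bounded operators on a separable Hilbert space $H$. This is a precise form of the requirement that there be only one irreducible representation. Such a quantum group has a scaling constant $\nu>0$ and a Frobenius--Schur sign $\epsilon=\pm1$; see \S\ref{sec:T}.

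\begin{theorem}[the main result; see Thm.\ref{thm:main} for the full statement]\label{thm:intro2}
For every factorial quantum group, the space $M$ of intertwiners $H\to H\ot H$ carries canonical unitary operators $\bT$ and $\bA$ satisfying eq.\eqref{eq:K} with
$$\zeta=\epsilon\,\nu^{\ii/24}.$$
Any other unitary operator satisfying eq.\eqref{eq:K} with this $\bT$, for any constant, is obtained from $\bA$ by a constant and a left translation of the quantum group.
\end{theorem}

No special function enters the proof. For $\mathcal{C}_q$ we obtain the following corrected form of the theorem of \cite{Kim23}, with no twist, no undetermined constant and no conjectural input.

\begin{theorem}[the quantum pseudo-K\"ahler plane; see Thm.\ref{thm:lattice}]\label{thm:intro3}
Restrict the formulas for the representation $\sH$ of $\mathcal{C}_q$ to the lattice $(\pi\hbar\Z)^2\subset\R^2$. Then Thm.\ref{thm:intro2} applies with $M=\ell^2(\Z^2)$ and $\zeta=1$. The operator $\bT$ is given by the formula of \cite{Kim23} with the modular dual factor of $\Psi^\hbar$ removed, and $(\bA f)(m,n)=(-1)^mf(n-m,-m)$.
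\end{theorem}

We now indicate what is taken from earlier work. Woronowicz \cite{W92} discovered that a sum of $q$-commuting normal operators has a normal extension only under a spectral condition. This is the phenomenon behind Thm.\ref{thm:intro1}, and the differentiation in Lem.\ref{lem:E} follows his method. The quantum group of Thm.\ref{thm:intro3} is his `$az+b$' group for real $q$ \cite{W01}, whose Haar weights were found by Van Daele \cite{VD01}. Its special function is known to be a quantum dilogarithm on $\mathbb{T}\times\Z$ in the sense of Andersen and Kashaev \cite{AK14} \cite{K16} \cite{GK17}, so the existence of some solution of eq.\eqref{eq:K} on this lattice is not new. Lattice Hilbert spaces are also used for complex Chern--Simons theory in \cite{GT24} \cite{AG25}. Algebraic relatives of Thm.\ref{thm:intro2} appear in \cite{GKT12} \cite{Kim19}, and the order three relation has an ancestor in the cubic relation for multiplicative unitaries of Baaj and Skandalis \cite{BS93}. To our knowledge, Theorems \ref{thm:intro1} and \ref{thm:intro2} are new.

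\section{The quantum pseudo-K\"ahler plane and its representation $\sH$}

Fix $\hbar>0$, and put $q=e^{-\pi\hbar}$ and $q^\vee=e^{-\pi/\hbar}$. The Hopf $*$-algebra $\mathcal{C}_q$ is generated by $Z_1^{\pm1}$, $Z_2$ and their adjoints, subject to $Z_1Z_2=q^2Z_2Z_1$ and $[Z_i,Z_j^*]=0$. Its coproduct is
$$\Delta Z_1=Z_1\ot Z_1,\qquad \Delta Z_2=Z_2\ot Z_1+1\ot Z_2.$$
On $\sH=L^2(\R^2,dt\,ds)$ consider the normal operators
$$P=t-\pi\hbar\,\partial_s,\qquad Q=s+\pi\hbar\,\partial_t,\qquad Y=P-Q,$$
so that $[P,Q]=-2\pi\hbar$ and $[P,Q^*]=0$. The representation of \cite{Kim23} is $Z_1=e^P$, $Z_2=e^Q$. The modular dual generators, which have the same coproduct formulas, act as $Z_1^\vee=e^{P/(\ii\hbar)}$ and $Z_2^\vee=e^{Q/(\ii\hbar)}$.

A nonzero linear combination $X$ of the $P_i,Q_i$ on a tensor power of $\sH$ is normal, with spectral measure equivalent to Lebesgue measure on $\C$. Let $\cL(X)$ be the von Neumann algebra of bounded functions of $X$. It is generated by the Weyl operators
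$$D_X(w)=\exp\big((wX-\overline{w}X^*)/(2\pi\hbar)\big),\qquad w\in\C.$$
Conjugation by $D_X(w)$ sends $X'$ to $X'+w[X,X']/(2\pi\hbar)$, and $D_{X+X'}(w)$ equals $D_X(w)D_{X'}(w)$ up to a phase. We use two standard consequences of the Stone--von Neumann theorem. First, the commutant of a family of algebras $\cL(X_i)$ is generated by the $\cL(X')$ with $[X_i,X']=0$ for all $i$. Second, any \emph{canonical pair}, that is, a pair of combinations with $[Z,Z']=-2\pi\hbar$, is a multiple of the pair
\begin{equation}\label{eq:model}
Z=x+\ii y,\qquad Z'=-\ii\pi\hbar\,\partial_y+\pi\hbar\,\partial_x\qquad\text{on } L^2(\C,dx\,dy).
\end{equation}
In this model $|e^{Z'}|=e^{-\ii\pi\hbar\partial_y}$ and $(D_{Z'}(w)f)(z)=f(z+w)$.

Put $(\bS f)(t_1,s_1,t_2,s_2)=f(t_1,s_1+s_2,t_2-t_1,s_2)$. For a measurable function $\Psi:\C\to\mathbb{T}$, where $\mathbb{T}$ is the unit circle, define
\begin{equation}\label{eq:F}
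\bF=\bS\,\Psi(Q_1+Y_2)^{-1}.
\end{equation}
The next lemma is the computation of \cite[\S9]{Kim23}.

\begin{lemma}[reduction of the pentagon identity]\label{lem:red}
The operator $\bT=\bF_{21}^{-1}$ satisfies the pentagon identity of eq.\eqref{eq:K} up to a constant if and only if
\begin{equation}\label{eq:pent}
\Psi(Z)\Psi(Z')=c\,\Psi(Z')\Psi(Z+Z')\Psi(Z)
\end{equation}
for a canonical pair and a constant $c$. If $c=1$, then $\bF_{23}\bF_{13}\bF_{21}^{-1}\bF_{13}^{-1}=\bT_{12}$.
\end{lemma}

\begin{proof}
After relabeling, the pentagon identity for $\bT$ reads $\bF_{13}\bF_{21}=\bF_{21}\bF_{23}\bF_{13}$, and this implies the last formula. The map $X\mapsto\bS_{ij}^{-1}X\bS_{ij}$ fixes $P_i$ and $Q_j$, and sends $P_j\mapsto P_i+P_j$ and $Q_i\mapsto Q_i-Q_j$. Also $\bS_{13}\bS_{21}=\bS_{21}\bS_{23}\bS_{13}$. With $Z=Q_2+Y_1$ and $Z'=Q_1+Y_3$, moving the factors $\bS_{ij}$ to the left gives
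\begin{align*}
\bF_{13}\bF_{21}&=\bS_{13}\bS_{21}\,\Psi(Z')^{-1}\Psi(Z)^{-1},\\
\bF_{21}\bF_{23}\bF_{13}&=\bS_{13}\bS_{21}\,\Psi(Z)^{-1}\Psi(Z+Z')^{-1}\Psi(Z')^{-1}.\qedhere
\end{align*}
\end{proof}

\section{The modular double compact quantum dilogarithm}

Let $\psi^q(w)=\prod_{n\ge0}(1+q^{2n+1}w)^{-1}$ and $\mathsf{f}_q(w)=\psi^q(w)/\psi^q(\overline w)$. Off a discrete set we have $|\mathsf{f}_q|=1$. Moreover
\begin{equation}\label{eq:small}
\mathsf{f}_q(w)=1-\tfrac{2\ii q}{1-q^2}\,{\rm Im}\,w+O(|w|^2)\ \ (w\to0),\qquad |\mathsf{f}_q(w)-1|\le C|w|\ \ (w\in\C).
\end{equation}
The function of \cite{KS} \cite[\S7]{Kim23} is
$$\Psi^\hbar=E/E^\vee,\qquad E(z)=\mathsf{f}_q(e^z),\qquad E^\vee(z)=\mathsf{f}_{q^\vee}(e^{z/(\ii\hbar)}).$$
The operators $\bF$ and $\bT$ of \cite{Kim23} are those of Lem.\ref{lem:red} for $\Psi=\Psi^\hbar$.

The function $E$ has period $2\pi\ii$ and tends to $1$ as ${\rm Re}\,z\to-\infty$. The function $E^\vee$ has period $2\pi\hbar$ and tends to $1$ as ${\rm Im}\,z\to-\infty$. Hence, almost everywhere as $n\to\infty$,
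\begin{equation}\label{eq:lim}
\Psi^\hbar(z-2\pi\ii n)\to E(z),\qquad \Psi^\hbar(z-2\pi\ii n-2\pi\hbar n)\to1.
\end{equation}
The equation $\psi^q(q^2w)=(1+qw)\psi^q(w)$ gives
\begin{align*}
r(z)&:=\frac{\Psi^\hbar(z)}{\Psi^\hbar(z+2\pi\hbar)}=\frac{1+q^{-1}e^z}{1+q^{-1}e^{\overline z}},\\
r^\vee(z)&:=\frac{\Psi^\hbar(z)}{\Psi^\hbar(z-2\pi\ii)}=\frac{1+q^\vee e^{-\ii z/\hbar}}{1+q^\vee e^{\ii\overline z/\hbar}}.
\end{align*}
Both functions are nonconstant, and they tend to $1$ in the same directions as $E$ and $E^\vee$ respectively. So the periods of $r$ are imaginary and those of $r^\vee$ are real. In particular, \emph{$r$ and $r^\vee$ have no nonzero common period.}

\begin{lemma}[failure for one factor]\label{lem:E}
For the pair in eq.\eqref{eq:model}, one has $E(Z)E(Z')\ne E(Z')E(Z+Z')E(Z)$.
\end{lemma}

\begin{proof}
Suppose that equality holds, and let $N=E(Z)e^{Z'}E(Z)^{-1}$, a normal operator. Conjugation by the $D_Z(w)$ translates $Z'$ and fixes $Z$. Therefore
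$$\mathsf{f}_q(\lambda N)=\mathsf{f}_q(\lambda e^{Z'})\,\mathsf{f}_q(\lambda e^{Z+Z'}),\qquad\lambda\in\C^\times.$$
The Gaussian $f=e^{-x^2-y^2}$ lies in the domains of $e^{Z'}$ and $e^{Z+Z'}$. By eq.\eqref{eq:small} and unitarity,
$$\|(\mathsf{f}_q(\lambda N)-1)f\|\le C|\lambda|\big(\|e^{Z'}f\|+\|e^{Z+Z'}f\|\big).$$
Divide by $|\lambda|$, and let $\lambda\to0$ along the positive real and imaginary axes. By Fatou's lemma and eq.\eqref{eq:small}, both ${\rm Im}\,w$ and ${\rm Re}\,w$ are square integrable for the spectral measure of $N$ in the vector $f$. So $f\in\Dom(N)$, that is, $E(Z)^{-1}f\in\Dom(e^{-\ii\pi\hbar\partial_y})$.

By the Paley--Wiener theorem, for almost every $x$ the function
$$y\longmapsto e^{-x^2-y^2}\prod_{n\ge0}\frac{1+q^{2n+1}e^{x+\ii y}}{1+q^{2n+1}e^{x-\ii y}}$$
is then the boundary value of a holomorphic function on the strip $-\pi\hbar<{\rm Im}\,y<0$. By uniqueness of boundary values, the displayed meromorphic function has no pole in this strip. But take $\pi\hbar<x<2\pi\hbar$ and $y=\pi-\ii(x-\pi\hbar)$, a point of the strip. The denominator with $n=0$ vanishes there. No numerator vanishes, since $e^{x+\ii y}=-e^{2x-\pi\hbar}$ and $\pi\hbar<2x-\pi\hbar<3\pi\hbar$. This is a contradiction.
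\end{proof}

Let $\mathbb{L}=2\pi\hbar\Z+2\pi\ii\Z$. For later use we exclude more than eq.\eqref{eq:pent}.

\begin{proposition}[failure of the pentagon identity]\label{prop:nopent}
Let $g:\C\to\mathbb{T}$ be measurable and $\mathbb{L}$-periodic, let $\Psi=g\Psi^\hbar$, and let $(Z,Z')$ be a canonical pair. There is no measurable $\Omega:\C\to\mathbb{T}$ such that
\begin{equation}\label{eq:Omega}
\Psi(Z)\Psi(Z')=\Psi(Z')\Psi(Z+Z')\Omega(Z).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Omega$ exists. Conjugating by Weyl operators, we may replace $(Z,Z')$ by $(Z+\alpha,Z'+\beta)$ for any $\alpha,\beta\in\C$. Bounded convergence almost everywhere of functions gives strong convergence of the corresponding operators. So, replacing $\beta$ by $\beta-2\pi\ii n-2\pi\hbar n$ and using eq.\eqref{eq:lim}, we obtain
\begin{equation}\label{eq:g}
\Psi(Z+\alpha)\,g(Z'+\beta)=g(Z'+\beta)\,g(Z+Z'+\alpha+\beta)\,\Omega(Z+\alpha).
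\end{equation}
For $\alpha\in\mathbb{L}$ put $h_\alpha=\Psi(\cdot+\alpha)/\Psi$ and $k_\alpha=\Omega(\cdot+\alpha)/\Omega$. Comparing eq.\eqref{eq:g} with its case $\alpha=0$ gives
$$h_\alpha(Z)\,g(Z'+\beta)=g(Z'+\beta)\,k_\alpha(Z),\qquad\beta\in\C.$$
Take Fourier coefficients in $\beta\in\C/\mathbb{L}$. For each character $\chi$ occurring in $g$ we get $h_\alpha(Z)\chi(Z')=\chi(Z')k_\alpha(Z)$. Writing $\chi(Z')=D_{Z'}(w_\chi)$, this says that $k_\alpha=h_\alpha(\cdot-w_\chi)$. If both $\chi$ and $\chi'$ occur, then $w_\chi-w_{\chi'}$ is a common period of $h_{2\pi\hbar}=1/r$ and $h_{-2\pi\ii}=1/r^\vee$, so $\chi=\chi'$.

Thus $g=c\chi$ for one character $\chi$ and a constant $c$. Eq.\eqref{eq:g} with $\alpha=\beta=0$ now gives
$$c\,\chi(Z+Z')=\chi(Z')^{-1}\Psi(Z)\chi(Z')\,\Omega(Z)^{-1}\in\cL(Z).$$
Since $\chi(Z+Z')$ translates $Z$ by $w_\chi$, we must have $\chi=1$, and then $\Omega=\Psi^\hbar$. So eq.\eqref{eq:Omega} becomes $\Psi^\hbar(Z)\Psi^\hbar(Z')=\Psi^\hbar(Z')\Psi^\hbar(Z+Z')\Psi^\hbar(Z)$. Translate both $Z$ and $Z'$ by $-2\pi\ii n$ and let $n\to\infty$. By eq.\eqref{eq:lim} the same identity holds for $E$, contradicting Lem.\ref{lem:E}.
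\end{proof}

The case $g=1$, $\Omega=c\Psi^\hbar$, together with Lem.\ref{lem:red}, proves the first assertion of Thm.\ref{thm:intro1}.

\section{Decomposing the tensor square of $\sH$: no choice of $\bF$ is associative}

For a Hilbert space $M$ and a unitary $\bF:\sH\ot\sH\to M\ot\sH$, put $\Delta_\bF(x)=\bF^{-1}(1\ot x)\bF$ for $x\in\cB(\sH)$. Iterating $\bF$ gives two unitaries $\sH^{\ot3}\to M\ot M\ot\sH$. They differ by an operator of the form $\bT\ot1$ exactly when $\Delta_\bF$ is coassociative. In that case we call $\bF$ \emph{associative}.

To avoid choosing a domain, we state the intertwining property in terms of the unitaries
$$u=Z_2(Z_2^*)^{-1}=D_Q(2\pi\hbar),\qquad u^\vee=Z_2^\vee(Z_2^{\vee*})^{-1}=D_Q(-2\pi\ii).$$

\begin{definition}[weak decomposition map]\label{def:weak}
A unitary $\bF$ as above is a \emph{weak decomposition map} if
$$\Delta_\bF(P)=P_1+P_2,\qquad\Delta_\bF(u)=r(Q_1+Y_2)\,u_2,\qquad\Delta_\bF(u^\vee)=r^\vee(Q_1+Y_2)\,u^\vee_2.$$
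\end{definition}

The map $\bF$ of \cite{Kim23} has these properties, by the definition of $r$ and $r^\vee$. The next lemma shows that they follow from the intertwining equations on any sufficiently large domain.

\begin{lemma}
Suppose that $\bF$ intertwines $Z_1$ and $Z_1^\vee$ as normal operators. For each $G\in\{Z_2,Z_2^\vee\}$, suppose that $\bF$ intertwines $G$ and $G^*$ on a subspace $\mathscr{E}_G$ of the common domain of the two summands of $\Delta G$, and that $(\Delta G^*)\mathscr{E}_G$ is dense. Then $\bF$ is a weak decomposition map.
\end{lemma}

\begin{proof}
The moduli of $Z_1$ and $Z_1^\vee$ determine ${\rm Re}\,P$ and ${\rm Im}\,P$, which gives the first condition. Realize the canonical pair $(Q_1+Y_2,Q_2)$ as in eq.\eqref{eq:model}, and write $f(x,y-\ii\pi\hbar)$ for $e^{-\ii\pi\hbar\partial_y}f$. On the common domain,
\begin{align*}
(\Delta Z_2)f&=(1+q^{-1}e^z)f(x+\pi\hbar,y-\ii\pi\hbar),\\
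(\Delta Z_2^*)f&=(1+qe^{\overline z})f(x-\pi\hbar,y-\ii\pi\hbar).
\end{align*}
Hence $(\Delta Z_2)f=r(Z)u_2(\Delta Z_2^*)f$. On $\mathscr{E}_{Z_2}$ we also have $(\Delta Z_2)f=\Delta_\bF(u)(\Delta Z_2^*)f$, so the second condition follows by density. The third follows in the same way from
\begin{align*}
(\Delta Z_2^\vee)f&=(1+q^\vee e^{-\ii z/\hbar})f(x-\ii\pi,y-\pi),\\
(\Delta Z_2^{\vee*})f&=(1+(q^\vee)^{-1}e^{\ii\overline z/\hbar})f(x-\ii\pi,y+\pi).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[non-existence of $\bT$]\label{thm:nogo}
For every $\hbar>0$, no weak decomposition map is associative.
\end{theorem}

\begin{proof}
Suppose that $\Delta=\Delta_\bF$ is coassociative. We show that $\Delta$ comes from a map as in eq.\eqref{eq:F}, and then apply Prop.\ref{prop:nopent}.

\emph{Step 1: $\cL(\Delta(Q))$ commutes with $\cL(Q_1)$, and $\cL(\Delta(Y))$ commutes with $\cL(Y_2)$.} Coassociativity applied to $u$ gives
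\begin{equation}\label{eq:rr}
r\big(\Delta(Q)_{12}+Y_3\big)=r\big(Q_1+\Delta(Y)_{23}\big)\,r(Q_2+Y_3),
\end{equation}
and the same holds for $r^\vee$. The right hand side commutes with $\cL(Q_1)$, hence so does the left hand side. Apply normal functionals to the third tensor factor. We find that $r_\kappa(\Delta(Q))$ and $r^\vee_\kappa(\Delta(Q))$ commute with $\cL(Q_1)$, where $r_\kappa(z)=\int r(z+z')\kappa(z')\,dz'$ for $\kappa\in L^1(\C)$. The continuous functions $r_\kappa,r^\vee_\kappa$ separate the points of $\C$, because $r$ and $r^\vee$ have no nonzero common period. So they generate the Borel $\sigma$-algebra, and the first claim follows.

For the second claim, the first and third operators in eq.\eqref{eq:rr} commute with $\cL(Y_3)$, hence so does the middle one. Now apply normal functionals to the first tensor factor and argue as before.

\emph{Step 2: the form of $\Delta$.} Put $Z=Q_1+Y_2$ and $C_w=\Delta(D_Q(w))D_{Q_2}(w)^{-1}$. By Step 1, $C_w$ commutes with $\cL(Q_1)$. It commutes with $\cL(P_1+P_2)$, since $\Delta(D_Q(w))$ and $D_{Q_2}(w)$ translate $P_1+P_2$ by the same amount. Up to a phase,
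$$\Delta(D_Y(-w))=C_w\,D_{P_1+Y_2}(-w),$$
so by Step 1 it commutes with $\cL(Y_2)$ as well. The only combinations commuting with $Q_1$, $P_1+P_2$ and $Y_2$ are the multiples of $Z$. Hence $C_w\in\cL(Z)$.

In the type I factor generated by $\cL(Z)$ and $\cL(Q_2)$, the algebra $\cL(Z)$ is maximal abelian. Together with either of the groups $D_{Q_2}(w)$ and $\Delta(D_Q(w))$, it gives an irreducible representation of the same Weyl relations. By the Stone--von Neumann theorem, these groups are conjugate under a unitary $\Psi(Z)\in\cL(Z)$. Thus
$$\Delta(x)=\Psi(Z)\Delta_0(x)\Psi(Z)^{-1},$$
where $\Delta_0$ is the coassociative homomorphism with $\Delta_0(P)=P_1+P_2$ and $\Delta_0(Q)=Q_2$. The conditions on $u$ and $u^\vee$ now say that $\Psi/\Psi^\hbar$ is $\mathbb{L}$-periodic.

\emph{Step 3: the pentagon equation.} On $\sH^{\ot3}$ consider the canonical pair $Z=Q_1+Y_2$, $Z'=Q_2+Y_3$. The maps $(\Delta\ot\id)\Delta$ and $(\id\ot\Delta)\Delta$ are obtained from $(\Delta_0\ot\id)\Delta_0$ by conjugating with $\Psi(Z)\Psi(Z')$ and with $\Psi(Z')\Psi(Z+Z')$ respectively. Therefore
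$$\Omega=\Psi(Z+Z')^{-1}\Psi(Z')^{-1}\Psi(Z)\Psi(Z')$$
commutes with $\cL(Q_3)$. On the factor generated by $\cL(Z)$ and $\cL(Z')$, conjugation by $D_{Q_3}(w)$ agrees with conjugation by $D_Z(-w)$. So $\Omega$ commutes with $\cL(Z)$, and hence belongs to $\cL(Z)$. This contradicts Prop.\ref{prop:nopent}.
\end{proof}

\section{Factorial quantum groups: operators $\bF$ and $\bT$}\label{sec:T}

From now on $H$ is a separable Hilbert space, inner products are linear in the first variable, and $\Sigma$ is the flip of $H\ot H$. Let $\Delta:\cB(H)\to\cB(H\ot H)$ be a coassociative normal unital $*$-homomorphism. Define
$$M=\{\,v:H\to H\ot H\text{ bounded}\mid vx=\Delta(x)v\ \text{ for all }x\in\cB(H)\,\}.$$
For $v,w\in M$ the operator $w^*v$ is a scalar $\la v,w\ra$, and this makes $M$ a Hilbert space. Every normal representation of $\cB(H)$ is a multiple of $H$. So $\bF(v\xi)=v\ot\xi$ defines a unitary $\bF:H\ot H\to M\ot H$ with $\Delta(x)=\bF^{-1}(1\ot x)\bF$. Any other such unitary differs from $\bF$ by a unitary on the first factor.

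By coassociativity, the maps
$$\lambda(w\ot v)=(v\ot1)w,\qquad\rho(v\ot w)=(1\ot v)w$$
are unitaries from $M\ot M$ onto the same space of intertwiners $H\to H^{\ot3}$. Put
$$\bT=\rho^{-1}\lambda.$$
Equivalently $\bT_{12}=\bF_{23}\bF_{13}\bF_{21}^{-1}\bF_{13}^{-1}$, as in \cite{FK12} \cite{Kim23}.

\begin{proposition}[the pentagon relation]\label{prop:TT}
One has $\bT_{23}\bT_{12}=\bT_{12}\bT_{13}\bT_{23}$.
\end{proposition}

\begin{proof}
The intertwiners $H\to H^{\ot4}$ are parametrized by $v_1\ot v_2\ot v_3\mapsto(v_3\ot1\ot1)(v_2\ot1)v_1$, and also by $v_1\ot v_2\ot v_3\mapsto(1\ot1\ot v_1)(1\ot v_2)v_3$. Each side converts the first parametrization into the second. The left side passes through the bracketing $(12)(34)$, and the right side through $(1(23))4$ and $1((23)4)$.
\end{proof}

An operator $\bA$ need not exist at this level of generality. For example, $\Delta(x)=1\ot x$ gives $\bT=\id$, which is incompatible with eq.\eqref{eq:K} if $\dim H>1$.

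\begin{definition}[factorial quantum group]
The pair $(\cB(H),\Delta)$ is a \emph{factorial quantum group} if it is a locally compact quantum group in the sense of \cite{KV03}. That is, there is a normal semifinite faithful weight $\varphi$ with $\varphi((\omega\ot\id)\Delta(x))=\omega(1)\varphi(x)$ for all positive normal $\omega$ and all $x\ge0$ with $\varphi(x)<\infty$, and there is a weight with the corresponding right invariance.
\end{definition}

Assume this from now on. The weight $\varphi$ is unique up to a scalar, and $\varphi={\rm Tr}(a\cdot a)$ for a positive injective self-adjoint operator $a$. Let $\Gamma$ be its GNS map into a Hilbert space $L^2$, and let $J$ be its modular conjugation. We use the following facts from \cite{KV00} and \cite[\S1]{KV03}.

\begin{itemize}
\item[(Q1)] There is a unitary $W$ on $H\ot L^2$ such that $(\omega\ot\id)(W^*)\Gamma(x)=\Gamma((\omega\ot\id)\Delta(x))$ whenever $\varphi(x^*x)<\infty$. It satisfies $\Delta(x)=W^*(1\ot x)W$ and $(\Delta\ot\id)(W)=W_{13}W_{23}$.
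\item[(Q2)] The unitary antipode $R$ is an involutive $*$-anti-automorphism such that $\Delta(R(x))=\Sigma\,(R\ot R)(\Delta(x))\,\Sigma$. Write $R(x)=jx^*j^{-1}$ with $j$ antiunitary. Then $j^2=\epsilon\in\{\pm1\}$ and $(j\ot J)W(j\ot J)^{-1}=W^*$.
\item[(Q3)] There are a positive injective self-adjoint operator $\delta$ and a number $\nu>0$, the \emph{scaling constant}, such that $\Delta(\delta)=\delta\ot\delta$, $R(\delta)=\delta^{-1}$ and, with $b=jaj^{-1}$,
$$a^{\ii s}\delta^{\ii t}a^{-\ii s}=\nu^{\ii st/2}\delta^{\ii t},\qquad b^{\ii s}a^{-\ii s}=\nu^{\ii s^2/8}\delta^{\ii s/2}\qquad(s,t\in\R).$$
These restate $\sigma^\varphi_t(\delta)=\nu^t\delta$ and $[D(\varphi\circ R):D\varphi]_t=\nu^{\ii t^2/2}\delta^{\ii t}$; for the latter see also \cite{V01}.
\item[(Q4)] The operators $(\omega\ot\id)\Delta(x)$ span a weakly dense subspace of $\cB(H)$. If $\Delta(x)=x\ot1$, then $x$ is a scalar.
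\end{itemize}

\section{The order three operator $\bA$}

The space $L^2$ consists of the Hilbert--Schmidt operators on $H$. We identify it with $H\ot H$ by means of $j$, so that
$$\Gamma(|\xi\ra\la\eta|)=\xi\ot ja\eta\quad(\eta\in\Dom\,a),\qquad J(\xi\ot j\eta)=\eta\ot j\xi.$$
Here $|\xi\ra\la\eta|=\la\cdot,\eta\ra\xi$, and $\cB(H)$ acts on the first factor. Thus $W$ acts on $H^{\ot3}$. Subscripts on a vector will indicate the factors that it occupies.

\begin{proposition}[rotation of intertwiners]\label{prop:B}
There is a unique unitary $\bB$ on $M$ such that
\begin{equation}\label{eq:W}
W(v\xi\ot\eta)=\big((\bB v)\eta\big)_{31}\,\xi_2,\qquad v\in M,\quad\xi,\eta\in H.
\end{equation}
It is characterized by the reciprocity formula
\begin{equation}\label{eq:rec}
\big\la(\bB v)j\mu,\ ja\eta\ot\beta\big\ra=\big\la v\eta,\ \beta\ot a\mu\big\ra,\qquad\eta,\mu\in\Dom\,a,\quad\beta\in H.
\end{equation}
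\end{proposition}

\begin{proof}
By (Q1), $W\Delta(x)_{12}=x_2W$. Conjugate this by $j\ot J$, using (Q2) and $J(x\ot1)J=1\ot jxj^{-1}$. After renaming $jxj^{-1}$ as $x$, the result is $Wx_3=\Delta(x)_{31}W$.

Consider the two unitaries $M\ot H\ot H\to H^{\ot3}$ that send $v\ot\xi\ot\eta$ to $W(v\xi\ot\eta)$ and to $(v\eta)_{31}\xi_2$. Both carry $1\ot x\ot1$ to $x_2$, and both carry $1\ot1\ot x$ to $\Delta(x)_{31}$. So they differ by a unitary $\bB\ot1\ot1$, which proves eq.\eqref{eq:W}.

If $\varphi(y^*y)<\infty$, then $\la\Gamma(y),\gamma\ot j\mu\ra=\la ya\mu,\gamma\ra$. Apply (Q1) to $x=|\xi\ra\la\eta|$ with $\|\xi\|=1$. We obtain
$$\la W^*(\beta\ot\xi\ot ja\eta),\ \Xi\ot j\mu\ra=\la\Delta(x)(\beta\ot a\mu),\ \Xi\ra,$$
first for simple tensors $\Xi$ and then for all $\Xi\in H\ot H$. Take $\Xi=v\xi$. Since $\Delta(x^*)v\xi=v\eta$, the right side is $\la\beta\ot a\mu,v\eta\ra$. By eq.\eqref{eq:W}, the left side is $\la ja\eta\ot\beta,(\bB v)j\mu\ra$. This proves eq.\eqref{eq:rec}, which determines $\bB$ because $a$ has dense range.
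\end{proof}

Eq.\eqref{eq:rec} is unchanged when $a$ is rescaled or $j$ is multiplied by a phase. Hence $\bB$ depends only on $\Delta$.

\begin{proposition}[the cube of the rotation]\label{prop:BBB}
One has $\bB^3=\epsilon\,\nu^{-\ii/8}\cdot\id$.
\end{proposition}

\begin{proof}
Let $\mathscr{A}$ be the span of the vectors
$$\iint e^{-s^2-t^2+\alpha s+\alpha't}\,a^{\ii s}\delta^{\ii t}\xi\,ds\,dt,\qquad\alpha,\alpha'\in\C,\quad\xi\in H.$$
This space is dense. By the first relation in (Q3), $a^{\ii s}$ and $\delta^{\ii t}$ act on these vectors by shifting $\alpha,\alpha'$ and multiplying by scalars, in a way that is entire in $s$ and $t$. Hence $\mathscr{A}$ is invariant under all complex powers of $a$ and $\delta$, and by the second relation also under those of $b$. Both relations hold on $\mathscr{A}$ for complex $s,t$. In particular $b=\nu^{-\ii/8}\delta^{1/2}a$ and $a^{-1}\delta^{1/2}a=\nu^{\ii/4}\delta^{1/2}$ there, so that
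\begin{equation}\label{eq:ba}
ba^{-1}=\nu^{-\ii/8}\delta^{1/2},\qquad a^{-1}b=\nu^{\ii/8}\delta^{1/2}\qquad\text{on }\mathscr{A}.
\end{equation}

For $v\in M$ define the bounded trilinear form $f_v(x,y,z)=\la vz,jx\ot jy\ra$ on $H$. For $x,y,z\in\mathscr{A}$, put $\eta=a^{-1}x$, $\beta=jy$ and $\mu=j^{-1}z$ in eq.\eqref{eq:rec}. Since $aj^{-1}z=\epsilon jbz$, we get
$$f_{\bB v}(x,y,z)=\epsilon\,f_v(y,bz,a^{-1}x).$$
Applying this three times and using eq.\eqref{eq:ba},
$$f_{\bB^3v}(x,y,z)=\epsilon\,f_v(ba^{-1}x,ba^{-1}y,a^{-1}bz)=\epsilon\,\nu^{-\ii/8}f_v(\delta^{1/2}x,\delta^{1/2}y,\delta^{1/2}z).$$
By (Q3), $v\delta^{\ii t}=(\delta^{\ii t}\ot\delta^{\ii t})v$ and $j\delta^{\ii t}=\delta^{\ii t}j$. So the entire function $t\mapsto f_v(\delta^{\ii t}x,\delta^{\ii t}y,\delta^{\ii t}z)$ is constant on $\R$, hence on $\C$. Taking $t=-\ii/2$ finishes the proof.
\end{proof}

We can now define the unitary operator
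\begin{equation}\label{eq:A}
\bA=\zeta^{-1}\bB^{-1},\qquad\zeta=\epsilon\,\nu^{\ii/24}.
\end{equation}
By Prop.\ref{prop:BBB} it satisfies $\bA^3=\id$.

\section{Representations of the Kashaev group}

\begin{proposition}[the relation between $\bB$ and $\bT$]\label{prop:TBBT}
Let $\bB'$ be any unitary on $M$, and define $W'$ by eq.\eqref{eq:W} with $\bB'$ in place of $\bB$. Then $(\Delta\ot\id)(W')=W'_{134}W'_{234}$ on $H^{\ot4}$ if and only if
\begin{equation}\label{eq:TBBT}
\bT_{12}\,\bB'_1\bB'_2\,\bT_{12}=\bB'_2\,\bP_{(12)}.
\end{equation}
In particular, eq.\eqref{eq:TBBT} holds for $\bB'=\bB$.
\end{proposition}

\begin{proof}
We test the identity on the total family of vectors
$$(w\ot1)v\xi\ot\eta=\rho(\bT(v\ot w))\xi\ot\eta.$$
Since $(\Delta\ot\id)(W')(w\ot1\ot1)=(w\ot1\ot1)W'$, the operator $(\Delta\ot\id)(W')$ sends this vector to
$$\big((1\ot w)(\bB'v)\eta\big)_{412}\,\xi_3=\big(\rho(w\ot\bB'v)\eta\big)_{412}\,\xi_3.$$
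On the other hand, $W'_{234}$ sends $\rho(v'\ot w')\xi\ot\eta$ to $(w'\xi)_{13}((\bB'v')\eta)_{42}$. Then $W'_{134}$ sends the result to
$$\big((\bB'w'\ot1)(\bB'v')\eta\big)_{412}\,\xi_3=\big(\lambda(\bB'v'\ot\bB'w')\eta\big)_{412}\,\xi_3.$$
By linearity and continuity, we may replace $v'\ot w'$ here by $\bT(v\ot w)$. So the identity is equivalent to $\lambda\,\bB'_1\bB'_2\bT(v\ot w)=\rho(w\ot\bB'v)$, which is eq.\eqref{eq:TBBT}. The last assertion follows from (Q1).
\end{proof}

A unitary $U$ on $H$ implements a \emph{left translation} if $\Delta(UxU^*)=(U\ot1)\Delta(x)(U^*\ot1)$ for all $x$. In that case $v\mapsto(U\ot1)vU^*$ is a unitary of $M$, which we denote by $\widehat U$.

\begin{theorem}[the main result]\label{thm:main}
Let $(\cB(H),\Delta)$ be a factorial quantum group with scaling constant $\nu$ and sign $\epsilon$.
\begin{itemize}
\item[\rm(1)] The unitary operators $\bT$ of \S\ref{sec:T} and $\bA$ of eq.\eqref{eq:A} depend only on $\Delta$, and satisfy eq.\eqref{eq:K} with $\zeta=\epsilon\,\nu^{\ii/24}$.
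\item[\rm(2)] Suppose that $\bA'$ is a unitary such that $(\bT,\bA')$ satisfies eq.\eqref{eq:K} with a constant $\zeta'$. Then $\zeta'\bA'=\zeta\bA\,\widehat U^{-1}$ for a unitary $U$ implementing a left translation.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\bP=\bP_{(12)}$.

(1) The first two relations have been proved. By eq.\eqref{eq:TBBT},
$$(\bT_{12}\bB_1\bB_2)^2=\bB_2\bP\bB_1\bB_2=\bB_1\bB_2^2\bP.$$
The right side commutes with $\bT_{12}\bB_1\bB_2$ and with $\bB_1\bB_2$, hence with $\bT_{12}$. It is a scalar multiple of $\bA_1^{-1}\bA_2\bP$. So $\bT_{12}\bA_1^{-1}\bA_2=\bA_1^{-1}\bA_2\bT_{21}$, which is the third relation. Using it and $\bA^3=\id$,
$$\bT_{12}\bA_1\bT_{21}=\big(\bT_{12}\bA_1^{-1}\bA_2^{-1}\bT_{12}\big)\bA_2\bA_1^{-1}.$$
Eq.\eqref{eq:TBBT} says that the bracket equals $\zeta\bA_2^{-1}\bP$. Finally $\bA_2^{-1}\bP\bA_2\bA_1^{-1}=\bA_1\bA_2\bP$, which gives the fourth relation.

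(2) Reversing the last computation shows that $\bB'=(\zeta'\bA')^{-1}$ satisfies eq.\eqref{eq:TBBT}. Define a unitary $d$ on $H\ot H$ by $d(v\xi)=(\bB'\bB^{-1}v)\xi$. It commutes with every $\Delta(x)$, and the operator $W'$ of Prop.\ref{prop:TBBT} equals $d_{31}W$. Compare the identities of that proposition for $W'$ and for $W$, using $Wx_3W^*=\Delta(x)_{31}$. This gives
$$(\id\ot\Delta)(d)=d_{12}\,(\Delta\ot\id)(d).$$
Now regard $d$ as an operator on $H\ot L^2$, and use the leg numbering of (Q1). The last identity becomes $(\Delta\ot\id)(d)=d_{12}^*W_{23}^*d_{13}W_{23}$. Since $d_{12}$ commutes with $(\Delta\ot\id)(W)=W_{13}W_{23}$, it follows that
$$(\Delta\ot\id)(WdW^*)=d_{12}^*\,(WdW^*)_{13}.$$
Choose $\omega$ so that $U=(\id\ot\omega)(WdW^*)\ne0$. Then $\Delta(U)=d^*(U\ot1)$. Hence $\Delta(U^*U)=U^*U\ot1$ and $\Delta(UU^*)=d\,\Delta(UU^*)\,d^*=UU^*\ot1$. By (Q4), we may rescale $U$ to be unitary. Then
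$$\Delta(UxU^*)=d\,\Delta(UxU^*)\,d^*=(U\ot1)\Delta(x)(U^*\ot1),$$
so $U$ implements a left translation. Finally, $d=(U\ot1)\Delta(U^*)$ means that $\bB'=\widehat U\bB$.
\end{proof}

If $\nu=1$, we obtain a genuine representation of the Kashaev group. When $\epsilon=-1$, one lets each permutation act with its sign.

To apply the theorem it is enough to verify the reciprocity formula, as the following converse shows.

\begin{proposition}[a criterion]\label{prop:crit}
Let $\Delta$ be a coassociative normal unital $*$-homomorphism $\cB(H)\to\cB(H\ot H)$. Let $a$ be positive, injective and self-adjoint, and let $j$ be an antiunitary such that $v\mapsto\Sigma(j\ot j)vj^{-1}$ maps $M$ onto $M$. Suppose that a unitary $\bB$ on $M$ satisfies eq.\eqref{eq:rec}. Then $(\cB(H),\Delta)$ is a factorial quantum group, and $a$, $j$, $\bB$ are the operators associated with it above.
\end{proposition}

\begin{proof}
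Put $\varphi={\rm Tr}(a\cdot a)$. Let $(v_i)$ and $(\mu_k)$ be orthonormal bases of $M$ and $H$. For $\omega=\la\cdot\,\beta,\beta\ra$ and $\eta\in\Dom\,a$,
$$(\omega\ot\id)\Delta(|\eta\ra\la\eta|)=\sum_i|\xi_i\ra\la\xi_i|,\qquad\xi_i=(\la\beta|\ot1)v_i\eta.$$
By eq.\eqref{eq:rec}, $\xi_i\in\Dom\,a$ and $\|a\xi_i\|^2=\sum_k|\la(\bB v_i)j\mu_k,ja\eta\ot\beta\ra|^2$. The vectors $(\bB v_i)j\mu_k$ form an orthonormal basis of $H\ot H$, so $\sum_i\|a\xi_i\|^2=\|\beta\|^2\|a\eta\|^2$. By normality, $\varphi$ is left invariant. The hypothesis on $j$ says that $x\mapsto jx^*j^{-1}$ reverses $\Delta$, so composing $\varphi$ with this map gives a right invariant weight.

Let $j'$ and $\bB'$ be the operators associated with this quantum group, and put $U=j'j^{-1}$. Comparing the two reciprocity formulas gives $(\bB'v)U=(U\ot1)\bB v$, so $U$ implements a left translation. As both $j$ and $j'$ reverse $\Delta$, we also have $\Delta(UxU^*)=(U\ot U)\Delta(x)(U\ot U)^*$. Thus $1\ot U$ commutes with every $\Delta(x)$. By (Q4), $U$ is a scalar, and so $\bB'=\bB$.
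\end{proof}

\section{The three signs of the cosmological constant}

\subsection{The positive case}

Let $H=\ell^2(\Z^2)$, with basis $e_{m,n}$, be the space of functions of $(t,s)=\pi\hbar(m,n)$. The formulas for $e^P$ and $e^Q$ make sense on this lattice, and define the normal operators
$$Z_1e_{m,n}=q^{-m}e_{m,n+1},\qquad Z_2e_{m,n}=q^{-n}e_{m-1,n},$$
which generate $\cB(H)$. In the same way $\bS$, $e^X$ and $E(X)=\mathsf{f}_q(e^X)$ make sense for nonzero integer combinations $X$ of the $P_i,Q_i$. We use two known results.

First, the modulus of every $e^X$ now has spectrum in $q^\Z\cup\{0\}$, which is the spectral condition of Woronowicz \cite{W92}. His function is $F_q(w)=\mathsf{f}_q(w/q)$. For a canonical pair of integer combinations, his theorems give
\begin{equation}\label{eq:Wor}
\begin{gathered}
E(Z)\,e^{Z'}E(Z)^{-1}=\text{the closure of }e^{Z'}+e^{Z+Z'},\\
E(Z)E(Z')=E(Z')E(Z+Z')E(Z).
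\end{gathered}
\end{equation}
Second, write $\mathsf{f}_q(q^{-k}w)=\sum_{l\in\Z}c(k,l)w^l$ for $k\in\Z$ and $|w|=1$. The real numbers $c(k,l)$ are a normalization of the tetrahedron index, and by \cite[\S2.2]{GK17} they satisfy
\begin{equation}\label{eq:c}
c(k,l)=c(-k,k+l)=(-q)^l\,c(-k-l,k).
\end{equation}

\begin{theorem}[the quantum pseudo-K\"ahler plane]\label{thm:lattice}
Let $\bF=\bS\,E(Q_1+Y_2)^{-1}$ on $H\ot H$, and put $\Delta(x)=\bF^{-1}(1\ot x)\bF$. Then $\Delta(Z_1)=Z_1\ot Z_1$, and $\Delta(Z_2)$ is the closure of $Z_2\ot Z_1+1\ot Z_2$. The pair $(\cB(H),\Delta)$ is a factorial quantum group with $\nu=\epsilon=1$. Its canonical operators on $M=\ell^2(\Z^2)$ are
$$\bT=E(Q_2+P_1-Q_1)\,\bS_{21}^{-1},\qquad(\bA f)(m,n)=(-1)^mf(n-m,-m),$$
and they satisfy eq.\eqref{eq:K} with $\zeta=1$.
\end{theorem}

\begin{proof}
The formulas for $\Delta(Z_i)$ follow from the action of $\bS$ and eq.\eqref{eq:Wor}. The proof of Lem.\ref{lem:red} involves only integer combinations, so it applies on the lattice. Together with eq.\eqref{eq:Wor}, it shows that $\Delta$ is coassociative and that $\bT=\bF_{21}^{-1}$ in the basis $v_{m,n}=\bF^{-1}(e_{m,n}\ot\cdot)$ of $M$.

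Write $e_i=e_{m_i,n_i}$. The operator $e^{Q_1+Y_2}$ multiplies $e_1\ot e_2$ by $q^{-(n_1+m_2-n_2)}$ and shifts $(m_1,n_1,m_2,n_2)$ by $(-1,0,1,1)$. Also $\bS^{-1}(e_{m,n}\ot e_3)=e_{m,n+n_3}\ot e_{m_3-m,n_3}$. For a triple $(e_1,e_2;e_3)$ with $m_3=m_1+m_2$, define its \emph{labels} by
$$k=n_1+m_2-n_2,\qquad l=n_2-n_3,\qquad m=m_1+l,\qquad n=n_1-n_3.$$
Then $\la v_{m,n}e_3,e_1\ot e_2\ra=c(k,l)$, and all other matrix coefficients of the $v_{m,n}$ vanish. Put
$$ae_{m,n}=q^{-n}e_{m,n},\qquad je_{m,n}=(-1)^me_{-m,n-m},\qquad\bB v_{m,n}=(-1)^mv_{n-m,-m}.$$
We check the hypotheses of Prop.\ref{prop:crit}.

The triple $(je_2,je_1;je_3)$ has labels $(-k,k+l,n,m)$, and its total sign is $+1$. By eq.\eqref{eq:c}, $\Sigma(j\ot j)v_{m,n}j^{-1}=v_{n,m}$.

The triple $(je_3,e_1;je_2)$ has labels $(-k-l,k,n-m,-m)$, and its total sign is $(-1)^{m_1}=(-1)^{m+l}$. So by eq.\eqref{eq:c},
\begin{align*}
\la(\bB v_{m,n})je_2,\ jae_3\ot e_1\ra&=(-1)^lq^{-n_3}c(-k-l,k)\\
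&=q^{-n_2}c(k,l)=\la v_{m,n}e_3,\ e_1\ot ae_2\ra.
\end{align*}
In all other cases both sides vanish. The basis vectors span a core for $a$, so eq.\eqref{eq:rec} holds.

Finally $j^2=1$, and $b=jaj^{-1}$ is diagonal, hence commutes with $a$. Thus $b^{\ii s}a^{-\ii s}$ is a one-parameter group, and (Q3) forces $\nu=1$. Now apply Thm.\ref{thm:main}, with $\bA=\bB^{-1}$.
\end{proof}

The lattice is essentially forced. As a representation of $\mathcal{C}_q$, the space $\sH$ is a direct integral of the spaces $\ell^2((t_0,s_0)+(\pi\hbar\Z)^2)$. By the criterion of \cite{W92}, the action of $Z_2$ on the tensor square of such a space has a normal extension only if $t_0\in\pi\hbar\Z$. The parameter $s_0$ is removed by rescaling $Z_2$.

\subsection{The flat case}

Let $H=L^2((\R^\times)^2)$, with the measure $dx=dx_1dx_2/|x_1x_2|$. Define, almost everywhere,
$$xy=(x_1y_1,\ x_2y_1+y_2),\qquad x*y=\frac{(x_1y_2,\ x_2)}{x_2y_1+y_2},\qquad x^{-1}=\Big(\frac1{x_1},-\frac{x_2}{x_1}\Big).$$
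The first two formulas are Kashaev's flip of ratio coordinates \cite{K98}. The map $(x,y)\mapsto(x*y,xy)$ preserves the measure, so $\bF^{-1}(f\ot\xi)(x,y)=f(x*y)\xi(xy)$ is unitary. On the positive quadrant, with $x=(e^t,e^s)$, this $\bF$ is eq.\eqref{eq:F} for the flat dilogarithm $\Psi(\alpha+\ii\hbar\beta)=(1+e^\alpha)^{\beta/(\pi\ii)}$ of \cite{KS}.

\begin{proposition}[zero cosmological constant]
This $\bF$ defines a factorial quantum group with $\nu=\epsilon=1$. Its canonical operators are $\bT=\bF_{21}^{-1}$ and $(\bA f)(x)=f(-x_2/x_1,1/x_1)$.
\end{proposition}

\begin{proof}
With $p=x*(yz)$ and $p'=y*z$, one checks that $pp'=(xy)*z$ and $p*p'=x*y$. This gives coassociativity and $\bT=\bF_{21}^{-1}$.

Take $a=|x_2|$, $(j\xi)(x)=\overline{\xi(x^{-1})}$ and $\bB=\bA^{-1}$. The hypothesis on $j$ in Prop.\ref{prop:crit} holds because $y^{-1}*x^{-1}$ is $x*y$ with its two coordinates exchanged. The left side of eq.\eqref{eq:rec} is
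$$\iint(\bB v)(z*x)\,\overline{\mu((zx)^{-1})}\,(a\eta)(z^{-1})\,\overline{\beta(x)}\,dz\,dx.$$
Substitute $z=(xy)^{-1}$. Then $dz=|y_2|\,|(xy)_2|^{-1}dy$, and $z*x=(-w_2/w_1,1/w_1)$ for $w=x*y$. The integral becomes $\iint v(x*y)\eta(xy)\overline{\beta(x)}\,|y_2|\,\overline{\mu(y)}\,dx\,dy$, which is the right side of eq.\eqref{eq:rec}. Finally $j^2=1$, and $b=|x_2/x_1|$ commutes with $a$.
\end{proof}

\subsection{The negative case}

The positive representation of the quantum plane on $L^2(\R)$ defines a factorial quantum group; see \cite{Ip13} and the case $N=2$ of \cite[Thm.5.17]{DSSV}. The representation proposed in \cite[\S14]{Kim23} for $\Lambda<0$ is the product of this one with its complex conjugate. For the product of any factorial quantum group with its conjugate, the data are $a\ot\overline a$, $j\ot\overline j$ and $\delta\ot\overline\delta$. The phases in (Q3) cancel, so $\nu=\epsilon=1$. Thus Thm.\ref{thm:main} gives a genuine representation here too.

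\section{Further discussion}

The formula for $\zeta$ can be compared with Kashaev's original constant; we use this only as a check. For the quantum plane $XY=e^{2\pi\ii\hbar}YX$ of \cite{FK12}, the Haar data are $a^2=Y^{1+1/\hbar}$ and $\delta=X^{-1-1/\hbar}$. Then $\nu=e^{-2\pi(1+\hbar)^2/\hbar}$, and $\nu^{\ii/24}=e^{-\pi\ii(1+\hbar)^2/(12\hbar)}$ is indeed that constant.

Thm.\ref{thm:main} also applies to the group von Neumann algebra of every second countable locally compact group whose regular representation is a multiple of an irreducible one. Here $\delta=1$, so $\nu=1$. Examples are the groups ${\rm GL}_n(K)\ltimes{\rm Mat}_n(K)$ over a local field $K$; see \cite{BGNT} for a larger class.

Several questions remain open. We do not know whether $\epsilon=-1$ occurs. We have not treated von Neumann algebras with nontrivial center, where the edges of a triangulation would have to carry labels. In the flat case, the canonical $\bA$ does not preserve the positive quadrant, so our quantum group needs all four. Lastly, our results concern the operators $\bT$ and $\bA$, and we have not related the lattice Hilbert space to the moduli space of de Sitter spacetimes considered in \cite{KS}.

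\begin{thebibliography}{DSSV25}

\bibitem[AG25]{AG25} F. Ambrosino and D. Gaiotto, {\it Renormalization group flow in Schur quantization}, arXiv:2503.16685.

\bibitem[AK14]{AK14} J. E. Andersen and R. Kashaev, {\it Complex quantum Chern--Simons}, arXiv:1409.1208.

\bibitem[BS93]{BS93} S. Baaj and G. Skandalis, {\it Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. {\bf 26} (1993), 425--488.

\bibitem[BGNT19]{BGNT} P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, {\it Quantization of subgroups of the affine group}, arXiv:1906.01889.

\bibitem[DSSV25]{DSSV} K. De Commer, G. Schrader, A. Shapiro and C. Voigt, {\it Quantum $SL^+(N,\mathbb{R})$ as a locally compact quantum group}, arXiv:2512.21579.

\bibitem[FK12]{FK12} I. B. Frenkel and H. K. Kim, {\it Quantum Teichm\"uller space from the quantum plane}, Duke Math. J. {\bf 161} (2012), 305--366.

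\bibitem[GT24]{GT24} D. Gaiotto and J. Teschner, {\it Schur quantization and complex Chern--Simons theory}, arXiv:2406.09171.

\bibitem[GK17]{GK17} S. Garoufalidis and R. Kashaev, {\it A meromorphic extension of the 3D index}, Res. Math. Sci. {\bf 6} (2019); arXiv:1706.08132.

\bibitem[GKT12]{GKT12} N. Geer, R. Kashaev and V. Turaev, {\it Tetrahedral forms in monoidal categories and 3-manifold invariants}, J. Reine Angew. Math. {\bf 673} (2012), 69--123.

\bibitem[Ip13]{Ip13} I. C. H. Ip, {\it Representation of the quantum plane, its quantum double and harmonic analysis on $GL_q^+(2,\mathbb{R})$}, Selecta Math. {\bf 19} (2013), 987--1082.

\bibitem[K98]{K98} R. M. Kashaev, {\it Quantization of Teichm\"uller spaces and the quantum dilogarithm}, Lett. Math. Phys. {\bf 43} (1998), 105--115.

\bibitem[K00]{K00} R. M. Kashaev, {\it On the spectrum of Dehn twists in quantum Teichm\"uller theory}, in Physics and Combinatorics (Nagoya, 2000), World Sci., 2001, 63--81.

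\bibitem[K16]{K16} R. M. Kashaev, {\it The Yang--Baxter relation and gauge invariance}, J. Phys. A {\bf 49} (2016), 164001.

\bibitem[Kim19]{Kim19} H. K. Kim, {\it Finite dimensional quantum Teichm\"uller space from the quantum torus at root of unity}, J. Pure Appl. Algebra {\bf 223} (2019), 1337--1381.

\bibitem[Kim23]{Kim23} H. K. Kim, {\it Three-dimensional quantum gravity from the quantum pseudo-K\"ahler plane}, Commun. Math. Phys. (2023), DOI 10.1007/s00220-023-04783-w; arXiv:2112.13962.

\bibitem[KS21]{KS} H. K. Kim and C. Scarinci, {\it A quantization of moduli spaces of 3-dimensional gravity}, arXiv:2112.13329.

\bibitem[KV00]{KV00} J. Kustermans and S. Vaes, {\it Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000), 837--934.

\bibitem[KV03]{KV03} J. Kustermans and S. Vaes, {\it Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. {\bf 92} (2003), 68--92.

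\bibitem[V01]{V01} S. Vaes, {\it A Radon--Nikodym theorem for von Neumann algebras}, J. Operator Theory {\bf 46} (2001), 477--489.

\bibitem[VD01]{VD01} A. Van Daele, {\it The Haar measure on some locally compact quantum groups}, arXiv:math/0109004.

\bibitem[W92]{W92} S. L. Woronowicz, {\it Operator equalities related to the quantum $E(2)$ group}, Commun. Math. Phys. {\bf 144} (1992), 417--428.

\bibitem[W01]{W01} S. L. Woronowicz, {\it Quantum `$az+b$' group on complex plane}, Internat. J. Math. {\bf 12} (2001), 461--503.

\end{thebibliography}
\end{document}
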